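\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{mathrsfs}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cl}{cl}

\title{Complements in spans and dual Dedekind finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set is dually Dedekind infinite if it can be mapped onto itself non-injectively, and it is amorphous if it is infinite but has only finite and cofinite subsets. Hu, Mao and Shen answered a question of Truss by showing that, consistently with $\mathsf{ZF}$, an amorphous set can have a dually Dedekind infinite power set. We give a simpler proof: in any infinite vector space over $\mathbb{F}_2$, the map $S\mapsto\operatorname{span}(S)\setminus S$ on finite sets is surjective and not injective. The same idea shortens the proof of their theorem on amorphous sets of projective type.
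\end{abstract}

\maketitle

\section{Introduction}
A map from a finite set to itself is injective exactly when it is surjective. Dedekind~\cite{Dedekind1888} took one half of this fact as a definition of finiteness, and Truss~\cite{Truss1974} studied the other half. Call a set \emph{dually Dedekind infinite} if it has a non-injective surjection onto itself, and \emph{dually Dedekind finite} if it has none. In $\mathsf{ZF}$, where the axiom of choice is not assumed, one cannot prove that all dually Dedekind finite sets are finite.

An infinite set is \emph{amorphous} if each of its subsets is finite or cofinite. For any set $A$, let $\mathscr{P}(A)$ be its power set and let $\fin(A)$ consist of the finite members of $\mathscr{P}(A)$. Truss~\cite{Truss1974} conjectured that $\fin(A)$ is dually Dedekind finite whenever $A$ is amorphous. The problem was raised again in~\cite{Herrlich2015,Spisiak1993}, and Goldstern~\cite{Goldstern1997} confirmed the conjecture for the special class of strongly amorphous sets. In 2025, Hu, Mao and Shen showed that it can fail in general.

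\begin{theorem}[{\cite[Theorem~1.1]{Hu2025}}]\label{main}
If $\mathsf{ZF}$ is consistent, then so is $\mathsf{ZF}$ together with the statement that, for some amorphous set $A$, the sets $\fin(A)$ and $\mathscr{P}(A)$ are both dually Dedekind infinite.
\end{theorem}

Their proof, the only earlier one known to us, uses an amorphous vector space over $\mathbb{F}_2$. Their surjection is defined by cases, and in the main case it deletes from a finite set all the subspaces of largest size that the set contains. To find a preimage of $T$, they recursively choose $|T|+1$ vectors independent over $T$, form their span $U$, analyze the subspaces contained in $T\cup U$, and compare sizes.

In this article, we replace that construction by the map
\[
S\mapsto\spn(S)\setminus S.
\]
A preimage of $T$ now comes from a single vector $v\notin\spn(T)$, and the verification is the identity $t=v+(v+t)$. No cases, recursion, maximal subspaces or comparisons of size are needed. The amorphous vector space is obtained in the same standard way as in~\cite{Hu2025}. Section~\ref{sec:main} contains the whole proof, and quotes only the basic theory of permutation models and the Jech--Sochor theorem. Section~\ref{sec:proj}, which is not needed for Theorem~\ref{main}, applies the same idea to the more general \cite[Theorem~3.2]{Hu2025}.

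Two ingredients are familiar from other settings. The identity above is the usual proof that a group is generated by the complement of any proper subgroup. The operation of removing a set from its closure occurs in choiceless cardinal arithmetic in Shen~\cite[Section~3]{Shen2021}, in an argument going back to L\"auchli~\cite{Lauchli1961}. There the closure operator is a different one, and the point is that iterating the operation leads to the empty set. Here the point is that the operation is surjective.

\section{An amorphous vector space with a dually Dedekind infinite power set}\label{sec:main}
We begin with the permutation model of~\cite[Section~2]{Hu2025}. Amorphous sets with this kind of structure were studied earlier by Truss~\cite{Truss1995}, and the general method is explained in~\cite[Chap.~4]{Jech1973}.

Work in set theory with atoms and the axiom of choice, with a countably infinite set $A$ of atoms. Give $A$ the structure of a vector space over $\mathbb{F}_2$, and let $\mathcal{G}$ be its automorphism group, acting on all sets by $\pi x=\{\pi y\mid y\in x\}$. A set $E\subseteq A$ \emph{supports} $x$ if $\pi x=x$ for each $\pi\in\mathcal{G}$ that is the identity on $E$. The objects that hereditarily have a finite support form a permutation model $\mathcal{V}$. The addition of $A$ is supported by $\varnothing$, so $A$ is still a vector space in $\mathcal{V}$.

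Over $\mathbb{F}_2$, the span of a finite set consists of the sums of its subsets. It is therefore finite, with or without the axiom of choice.

\begin{lemma}\label{amorphous}
The vector space $A$ is amorphous in $\mathcal{V}$.
\end{lemma}
\begin{proof}
The set $A$ is infinite. Suppose that $B\subseteq A$ has a finite support $E$, and let $C$ be a basis of $\spn(E)$. Given $u,v\in A\setminus\spn(E)$, extend $C\cup\{u\}$ and $C\cup\{v\}$ to bases of $A$. A bijection between these bases that fixes each element of $C$ and sends $u$ to $v$ induces some $\pi\in\mathcal{G}$ with $\pi B=B$ and $\pi u=v$. Thus $B$ contains all or none of the cofinite set $A\setminus\spn(E)$.
\end{proof}

The next lemma is the new step. It is proved in $\mathsf{ZF}$.

\begin{lemma}\label{key}
If $V$ is an infinite vector space over $\mathbb{F}_2$, then $\fin(V)$ and $\mathscr{P}(V)$ are dually Dedekind infinite.
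\end{lemma}
\begin{proof}
Define $f:\fin(V)\to\fin(V)$ by
\[
f(S)=\spn(S)\setminus S.
\]
Every finite subspace is sent to $\varnothing$, so $f$ is not injective.

Given $T\in\fin(V)$, pick $v\in V\setminus\spn(T)$, and put $W=\spn(T\cup\{v\})$ and $S=W\setminus T$. The vectors $v$ and $v+t$ ($t\in T$) lie in $W$ but not in $\spn(T)$, so they belong to $S$. They span $W$, since $t=v+(v+t)$. Hence $f(S)=W\setminus S=T$, and $f$ is surjective.

For $\mathscr{P}(V)$, extend $f$ by the identity on infinite sets.
\end{proof}

To remove the atoms, we use the Jech--Sochor theorem~\cite[Theorem~6.1]{Jech1973}. It states that, for a permutation model $\mathcal{V}$ with set of atoms $A$ and an ordinal $\alpha$, there are a model $\mathcal{N}$ of $\mathsf{ZF}$, a set $\tilde{A}\in\mathcal{N}$, and an $\in$-isomorphism between the iterated power sets $\mathscr{P}^\alpha(A)^{\mathcal{V}}$ and $\mathscr{P}^\alpha(\tilde{A})^{\mathcal{N}}$ that carries $A$ onto $\tilde{A}$.

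\begin{proof}[Proof of Theorem~\ref{main}]
Take $\alpha=\omega$. The isomorphism carries the addition of $A$ to an addition on $\tilde{A}$, and it matches the subsets of $A$ in $\mathcal{V}$ with the subsets of $\tilde{A}$ in $\mathcal{N}$, finite sets corresponding to finite sets. By Lemma~\ref{amorphous}, $\tilde{A}$ is therefore an amorphous vector space over $\mathbb{F}_2$ in $\mathcal{N}$. Apply Lemma~\ref{key} to $\tilde{A}$ inside $\mathcal{N}$.
\end{proof}

\section{Complements in closures and amorphous sets of projective type}\label{sec:proj}
In this section, we work in $\mathsf{ZF}$ and replace the linear span by an abstract closure. An amorphous set $A$ is of \emph{projective type} if it carries a non-degenerate pregeometry in the sense of~\cite{Truss1995} and~\cite[Section~3]{Hu2025}. Such a pregeometry is a map $\cl:\fin(A)\to\fin(A)$, and we need only the following parts of its definition, in which $X,Y,E$ denote finite subsets of $A$.
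\begin{enumerate}[label=\upshape(\arabic*)]
  \item \emph{Closure.} $X\subseteq\cl(X)=\cl(\cl(X))$, and $X\subseteq Y$ implies $\cl(X)\subseteq\cl(Y)$.
  \item \emph{Exchange.} If $p\in\cl(X\cup\{q\})\setminus\cl(X)$, then $q\in\cl(X\cup\{p\})$.
  \item \emph{Homogeneity.} If $X=\cl(X)\subseteq Y=\cl(Y)$ and $p,q\in Y\setminus X$, then some permutation of $Y$ that commutes with $\cl$ is the identity on $X$ and sends $p$ to $q$.
  \item \emph{Non-degeneracy.} $\cl(E)\neq\bigcup_{e\in E}\cl(\{e\})$ for some $E\neq\varnothing$.
\end{enumerate}

The proof of Lemma~\ref{key} rests on the fact that each $t\in T$ is spanned by two vectors outside $\spn(T)$. We show that the same holds here once a suitable finite set $D$ is added to all closures. The choice of $D$ is taken from~\cite{Hu2025}, but the counting arguments used there, including \cite[Lemma~3.1]{Hu2025}, become unnecessary.

\begin{theorem}[{\cite[Theorem~3.2]{Hu2025}}]\label{projective}
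If $A$ is an amorphous set of projective type, then $\fin(A)$ and $\mathscr{P}(A)$ are dually Dedekind infinite.
\end{theorem}
\begin{proof}
Take $E$ of least size as in (4), and take $a\in\cl(E)\setminus\bigcup_{e\in E}\cl(\{e\})$. The set $E$ is not a singleton, so we may choose distinct $b,c\in E$. Put
\[
D=E\setminus\{b,c\},\qquad K=\cl(D),\qquad\langle X\rangle=\cl(D\cup X).
\]
The operator $\langle\cdot\rangle$ again satisfies (1) and (2), and $\langle\varnothing\rangle=K$. We omit braces inside $\langle\cdot\rangle$.

Call $(x,y,z)$ a \emph{triangle} if $x\in\langle y,z\rangle$ and $x\notin\langle y\rangle\cup\langle z\rangle$. By the minimality of $E$, the triple $(a,b,c)$ is a triangle. Every triangle satisfies
\begin{equation}\label{triangle}
y\in\langle x,z\rangle\qquad\text{and}\qquad y\notin\langle x\rangle.
\end{equation}
The first assertion is an instance of exchange. For the second, note that $y\notin K$, since otherwise $x\in\langle y,z\rangle=\langle z\rangle$. So $y\in\langle x\rangle$ would give $x\in\langle y\rangle$ by exchange.

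Let $T\in\fin(A\setminus K)$ and $t\in T$. We claim that
\begin{equation}\label{outside}
t\in\langle u,v\rangle\quad\text{for some }u,v\in A\setminus\langle T\rangle.
\end{equation}
Pick any $u\in A\setminus\langle T\rangle$, and let $Y=\langle a,b,c,t,u\rangle$. A permutation of $Y$ that commutes with $\cl$ and is the identity on $K$ takes triangles in $Y$ to triangles. Since $a,t\notin K$, we may apply (3) with $X=K$ to send $a$ to $t$, and obtain a triangle $(t,b',c')$ in $Y$. Now $b'\notin\langle t\rangle$ by~\eqref{triangle}, and also $u\notin\langle t\rangle$. So we may apply (3) with $X=\langle t\rangle$ to send $b'$ to $u$, and obtain a triangle $(t,u,v)$. By~\eqref{triangle} we have $u\in\langle t,v\rangle$, which forces $v\notin\langle T\rangle$. This proves~\eqref{outside}.

Define $f:\fin(A\setminus K)\to\fin(A\setminus K)$ by
\[
f(S)=\langle S\rangle\setminus(K\cup S).
\]
Both $\varnothing$ and the non-empty set $\langle a\rangle\setminus K$ are sent to $\varnothing$, so $f$ is not injective. Given $T\in\fin(A\setminus K)$, apply~\eqref{outside} to each of its finitely many elements. This gives a finite set $F$, disjoint from $K\cup T$, with $T\subseteq\langle F\rangle$. Put $S=\langle F\rangle\setminus(K\cup T)$. Then $F\subseteq S\subseteq\langle F\rangle$, so $\langle S\rangle=\langle F\rangle$ and $f(S)=T$. Thus $f$ is surjective. Extending $f$ by the identity to $\fin(A)$ and to $\mathscr{P}(A)$ completes the proof.
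\end{proof}

\begin{thebibliography}{99}

\bibitem{Dedekind1888} R.~Dedekind,
\emph{Was sind und was sollen die Zahlen?},
Vieweg, Braunschweig, 1888.

\bibitem{Goldstern1997} M.~Goldstern,
Strongly amorphous sets and dual Dedekind infinity,
\emph{Math. Log. Q.} \textbf{43} (1997), 39--44.

\bibitem{Herrlich2015} H.~Herrlich, P.~Howard, and E.~Tachtsis,
On a certain notion of finite and a finiteness class in set theory without choice,
\emph{Bull. Pol. Acad. Sci. Math.} \textbf{63} (2015), 89--112.

\bibitem{Hu2025} Y.~Hu, R.~Mao, and G.~Shen,
Amorphous sets and dual Dedekind finiteness,
preprint (2025), arXiv:2510.13508.

\bibitem{Jech1973} T.~Jech,
\emph{The Axiom of Choice},
Stud. Logic Found. Math. \textbf{75}, North-Holland, Amsterdam, 1973.

\bibitem{Lauchli1961} H.~L\"auchli,
Ein Beitrag zur Kardinalzahlarithmetik ohne Auswahlaxiom,
\emph{Z. Math. Logik Grundlagen Math.} \textbf{7} (1961), 141--145.

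\bibitem{Shen2021} G.~Shen,
A choice-free cardinal equality,
\emph{Notre Dame J. Form. Log.} \textbf{62} (2021), 577--587; arXiv:1912.12435.

\bibitem{Spisiak1993} L.~Spi\v siak,
Dependences between definitions of finiteness. II,
\emph{Czechoslovak Math. J.} \textbf{43} (1993), 391--407.

\bibitem{Truss1974} J.~Truss,
Classes of Dedekind finite cardinals,
\emph{Fund. Math.} \textbf{84} (1974), 187--208.

\bibitem{Truss1995} J.~Truss,
The structure of amorphous sets,
\emph{Ann. Pure Appl. Logic} \textbf{73} (1995), 191--233.

\end{thebibliography}
\end{document}
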